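\documentclass[10pt,journal]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{For Finitely Valued Signals, a Deep Spectral Zero Is as Good as a Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary process that takes finitely many values and has a spectral gap must be periodic. We ask how far the gap can be relaxed to a single zero, around which the power in a band of half-width $t$ is at most $e^{-\omega(t)}$. Borichev, Sodin and Weiss showed that periodicity persists for $\omega(t)=\beta/t$ if the constant $\beta$ is large enough. We show that it persists for every $\beta>0$, for $\omega(t)=1/(t\log(1/t))$, and for every other function on the logarithmic scale whose integral diverges. Conversely, whenever the integral converges, there is a binary process of positive entropy with such a zero. This determines, on that scale, exactly how deep a spectral zero of a non-periodic finitely valued process can be. The proof predicts each sample with a monic filter and rounds the result. The filter is built as the sum of a part whose output is small in mean square and a part that is small in $\ell^1$, and the second part is too small ever to cause a rounding error by itself.
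\end{abstract}

\section{Introduction}
\label{sec:intro}

By the Szeg\H{o}--Kolmogorov theorem, a stationary process $\{x_n\}$ is perfectly predictable by linear filtering of its past if and only if the integral of the logarithm of its spectral density diverges. This happens when the spectrum has a gap, and also when it has one sufficiently deep zero. For a process with finitely many values, a gap has a far stronger consequence: the process is periodic~\cite{bsw18}. Perfect predictability alone does not imply this. Codings of irrational rotations, for example, are binary, have purely atomic spectrum, and are not periodic.

Processes whose spectrum is very small near the origin are of interest in their own right. A noise-shaping quantizer is designed to produce one, and in statistical physics they appear as hyperuniform lattice gases~\cite{torquato18}. To quantify the effect, let $\rho$ be the spectral measure of $\{x_n\}$ and let
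\begin{equation}
\cN(t)=\rho\left(\{f:\ 0<|f|\le t\}\right)
\label{eq:N}
\end{equation}
be its power in the band $[-t,t]$, with the DC component removed. We study the following question: \emph{for which functions $\omega$ can a finitely valued, non-periodic process satisfy $\cN(t)\le e^{-\omega(t)}$ for all small $t$?}

Write $\ell_1=\log$ and $\ell_{i+1}=\log\ell_i$, and consider the logarithmic scale
\begin{equation}
\omega(t)=\frac{\beta}{t^{a_0}\,\ell_1(1/t)^{a_1}\cdots\ell_k(1/t)^{a_k}},
\label{eq:scale}
\end{equation}
where $\beta,a_0>0$ and $a_1,\ldots,a_k\in\RR$. Our main result is that for these functions such a process exists if and only if
\begin{equation}
\int_0\omega(t)\,dt<\infty .
\label{eq:szego}
\end{equation}
Thus $\cN(t)\le\exp\left(-\frac{1}{t\log(1/t)}\right)$ forces periodicity, whereas $\cN(t)\le\exp\left(-\frac{1}{t\log^{1+\epsilon}(1/t)}\right)$ is attained by a binary process of positive entropy, for every $\epsilon>0$. The formal statements, which allow general monotone $\omega$, are in Sections~\ref{sec:coeff} and~\ref{sec:quantizer}.

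\subsection{Related Work}

That a finitely valued sequence with a spectral gap is periodic goes back to Szeg\H{o}~\cite{szego22} and Helson~\cite{helson83}. Borichev, Nishry and Sodin~\cite{bns17} proved a version for integer-valued stationary processes. For processes in continuous space with a spectral gap, see~\cite{gl18,bjorklund26}.

The closest work is that of Borichev, Sodin and Weiss~\cite{bsw18}. Let $e_n^2$ be the mean square error of the best linear predictor of length $n$. They showed that a stationary process with values in a uniformly discrete set is almost surely periodic if $\sum_n e_n^2<\infty$, and that this holds if $\int e^{\beta/|f|}d\rho<\infty$ for a sufficiently large $\beta$. The decay of $e_n$ for measures with deep zeros was then studied by Borichev, Kononova and Sodin~\cite{bks20}. For the density $e^{-\beta/|f|}$, the error decays only like a power of $n$, with exponent proportional to $\beta$. The summability criterion therefore reaches neither small $\beta$ nor any $\omega(t)=o(1/t)$. To our knowledge, periodicity was open throughout this range, even for binary processes.

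A spectral measure controls only averages, and this is the source of the difficulty. If the smallness at low frequencies held uniformly along each realization, one could appeal to uniqueness theorems of Levinson type~\cite{levinson40}. Here it may fail at rare times, and these may be exactly the times at which a non-periodic process does something new.

Our starting point is the method of Romanov and Ordentlich~\cite{ro19} for recovering a bandlimited signal from its samples modulo $\Delta$. They filter with a monic filter that is large on the empty band and, by the Paley--Wiener theorem, can be small elsewhere. Once the prediction error is below $\Delta/2$, rounding removes it. We let a neighborhood of the zero play the role of the empty band. The passage from rare rounding errors to periodicity in Section~\ref{sec:recipe} is the argument of~\cite{bsw18}. Our $\ell^1$ estimate is a constructive relative of the bounds of Borwein and Erd\'elyi~\cite{be97} for polynomials with bounded coefficients on short arcs. The converse uses the greedy one-bit quantizer and its $\ell^1$ stability criterion, as in~\cite{gunturk03,dgk11}.

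\subsection{Periodicity Through Prediction}

We first explain the argument informally. Suppose that distinct values of the process are at least $\Delta$ apart. If $c$ is a monic filter, that is, a causal filter with $c_0=1$, then $(c\star x)_k$ is the error of a linear predictor of $x_k$. Rounding the prediction recovers $x_k$ whenever $|(c\star x)_k|<\Delta/2$. If the failure probabilities are summable as the filter length grows, then finitely many samples determine the whole future, and a stationary process with this property is periodic.

A filter whose length is polynomial in $m$ can exploit the zero down to frequencies of order $1/m$. By amplifying those frequencies it gains an attenuation $e^{-s}$ everywhere else, where $s$ is of order $\int_{1/m}\omega$. Chebyshev's inequality then bounds the failure probability by about $e^{-2s}$. This is summable only if $s$ is a large multiple of $\log m$, which explains the need for a large $\beta$ in~\cite{bsw18}.

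We instead split the filter as $c=g+r$, where $g$ is supported in frequency near the zero and $r$ away from it.
\begin{enumerate}
\item We give up $6\log m$ of the available depth. This makes the power of $g\star x$ of order $m^{-6}$, and it costs little, since $\omega$ is much larger than $\log m$ on most of the relevant scales.
\item We arrange that $r$ is small in $\ell^1$, and not only in frequency response. Since the process is bounded, $r\star x$ is then small at \emph{all} times. For this it suffices that $s$ exceeds a constant.
\end{enumerate}
The obstacle to the second step is the phase of the filter, which winds at a rate $s/f^2$ near the zero and inflates the $\ell^1$ norm. Multiplying the filter by $(1-z)^2$ compensates for this, and keeps it monic.

\section{The prediction scheme}
\label{sec:scheme}

\subsection{Setting and Notation}

Frequencies lie on the circle $\RR/\ZZ$, represented by $[-\frac12,\frac12]$, and $|f|$ is the distance to the origin. For $h\in\ell^1(\ZZ)$ we write
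\[
\hat h(f)=\sum_k h_ke^{-2\pi ifk},\qquad (h\star x)_n=\sum_kh_kx_{n-k}.
\]
The notation $a\lesssim b$ means that $a\le Cb$ for an absolute constant $C$, and $a_+=\max(a,0)$.

All processes are strictly stationary and have a finite second moment. The spectral measure is defined by $\EE[x_k\overline{x_0}]=\int e^{2\pi ikf}d\rho(f)$. The spectral measure of $h\star x$ is then $|\hat h|^2d\rho$. In Section~\ref{sec:scheme} the values of the process lie in a set $\cX\subset\CC$ whose distinct points are at least $\Delta>0$ apart. We call a process \emph{periodic} if almost every realization is periodic. Ergodicity is not assumed, so the period may be random.

\begin{definition}
A \emph{depth} is a non-increasing function $\omega:(0,\frac12]\to[0,\infty)$. The measure $\rho$ has a \emph{zero of depth $\omega$} at $f_0$ if
\begin{equation}
\int_{f\ne f_0}e^{\omega(|f-f_0|)}\,d\rho(f)<\infty .
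\label{eq:zero}
\end{equation}
\end{definition}

A function such as~\eqref{eq:scale} is decreasing near the origin, and we extend it by a constant to obtain a depth. The part of the depth that we will use at scale $m$ is
\begin{equation}
\varphi_m(t)=\min\left\{(\omega(t)-6\log m)_+,\,m\right\},
\label{eq:phi}
\end{equation}
and we denote its integral by
\[
I(m)=\int_0^{1/2}\varphi_m(t)\,dt .
\]

\subsection{The general recipe}
\label{sec:recipe}

Suppose that for every large integer $m$ we have a monic filter $c^{(m)}$ supported on $\{0,\ldots,m^5\}$, and that the probabilities
\[
p_m=\Pr\left(|(c^{(m)}\star x)_0|\ge\Delta/2\right)
\]
satisfy
\begin{equation}
\sum_m m^4p_m<\infty .
\label{eq:summable}
\end{equation}
We claim that the process is then periodic.

For $m^5\le k<(m+1)^5$, predict $x_k$ by
\[
\tilde x_k=-\sum_{i=1}^{m^5}c^{(m)}_ix_{k-i},
\]
which involves only $x_0,\ldots,x_{k-1}$. Since $x_k-\tilde x_k=(c^{(m)}\star x)_k$, with probability $1-p_m$ the sample $x_k$ is the unique point of $\cX$ at distance less than $\Delta/2$ from $\tilde x_k$. Each $m$ serves at most $31m^4$ values of $k$. By~\eqref{eq:summable} and the Borel--Cantelli lemma, almost surely there is a $k_0$ such that rounding succeeds for all $k\ge k_0$.

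The sequence $(x_k)_{k\ge0}$ is then determined by $k_0$ and $x_0,\ldots,x_{k_0-1}$. As $\cX$ is countable, the law of this sequence is purely atomic. The law is also shift invariant, so by Poincar\'e's recurrence theorem each atom is fixed by a positive power of the shift. Hence $(x_k)_{k\ge0}$ is almost surely periodic. By stationarity, the same holds for $(x_k)_{k\ge-j}$ for all $j$. A periodic one-sided sequence has the same least period as each of its tails, so the two-sided sequence is periodic.

It remains to construct filters that satisfy~\eqref{eq:summable}.

\subsection{Background on the Fej\'er kernel}

For an integer $D\ge2$, the Fej\'er kernel
\[
F_D(f)=\sum_{|k|<D}\Big(1-\frac{|k|}{D}\Big)e^{2\pi ikf}=\frac1D\Big(\frac{\sin\pi Df}{\sin\pi f}\Big)^2
\]
is non-negative and has integral $1$. Since $F_D(f)\le1/(4Df^2)$,
\begin{equation}
\int_{|f|\ge\eta}F_D(f)\,df\le\frac{1}{2D\eta}.
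\label{eq:fejertail}
\end{equation}

We also need the polynomial $B(w)=\sum_{k=0}^Dk(1-k/D)w^k$, which arises on differentiating the causal half of $F_D$. The second differences of its coefficient sequence equal $1-1/D$ at $k=0$ and $k=D$, equal $-2/D$ in between, and vanish elsewhere. Their absolute values sum to at most $4$, so $|(1-w)^2B(w)|\le4$ for $|w|=1$. As $|1-e^{2\pi if}|\ge4|f|$, we get
\begin{equation}
|B(e^{2\pi if})|\le\frac{1}{4f^2}.
\label{eq:B}
\end{equation}

Finally, a Lipschitz function on the circle is the frequency response of some $h\in\ell^1(\ZZ)$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}
\|h\|_1\le\|\hat h\|_\infty+\|\hat h'\|_\infty .
\label{eq:wiener}
\end{equation}

\subsection{Choosing the Coefficients}
\label{sec:coeff}

Fix an integer $m\ge8$ with $I(m)>4$, and put $D=m^2$. Let
\[
\tau=\sup\{t\in(0,\tfrac12]:\ \varphi_m(t)>0\}.
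\]
Since $I(m)\le m\tau$, we have $\tau>4/m$. Define a function on the circle by
\[
u(t)=\begin{cases}\frac12\,\varphi_m\big(4\max\{|t|,1/m\}\big)&|t|\le\frac18,\\ 0&\text{otherwise.}\end{cases}
\]
It is even, non-increasing in $|t|$, and at most $m/2$. It is constant for $|t|\le1/m$ and vanishes for $|t|>\tau/4$. Its integral is $s=\frac14\int_0^{1/2}\varphi_m(\max\{t,4/m\})\,dt$, so
\begin{equation}
\frac{I(m)}4-1\le s\le\frac m8 .
\label{eq:s}
\end{equation}

Let $\psi(f)=\int u(t)F_D(f-t)\,dt$. We first check that smoothing does not spread $u$ by much, namely that
\begin{equation}
\psi(f)\le u(f/2)+1\qquad\text{for all }f\in[-\tfrac12,\tfrac12].
\label{eq:psi}
\end{equation}
If $|f|<2/m$, then $u(f/2)$ is the maximum of $u$, and~\eqref{eq:psi} is clear. If $|f|\ge2/m$, the points with $|t|\ge|f|/2$ contribute at most $u(f/2)$ to $\psi(f)$. The remaining points satisfy $|f-t|\ge|f|/2$, and by~\eqref{eq:fejertail} they contribute at most $\frac m2\cdot\frac1{D|f|}\le\frac14$. This proves~\eqref{eq:psi}. In particular,
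\begin{align}
2\psi(f)&\le\omega(|f|)-6\log m+2&&\text{for }0<|f|<\tau,\label{eq:near}\\
\psi(f)&\le1&&\text{for }|f|\ge\tau/2.\label{eq:far}
\end{align}
For~\eqref{eq:near} we used $2u(f/2)\le\varphi_m(|f|)$ and the fact that $\varphi_m>0$ on $(0,\tau)$. At $|f|=\tau/2$, \eqref{eq:far} holds by continuity.

Now set $u_k=\int u(t)e^{2\pi ikt}dt$. These numbers are real and satisfy $|u_k|\le s$. Define
\begin{align*}
\Psi(z)&=2\sum_{k=1}^{D-1}\Big(1-\frac kD\Big)u_kz^k,\\
A(z)&=(1-z)^2e^{\Psi(z)}=\sum_{k\ge0}a_kz^k .
\end{align*}
Then $a_0=1$, so $a$ is a monic filter. For $z=e^{-2\pi if}$ we have $\mathrm{Re}\,\Psi(z)=\psi(f)-s$, and therefore
\begin{equation}
|\hat a(f)|=|1-z|^2e^{\psi(f)-s}.
\label{eq:modulus}
\end{equation}

Let $\chi$ be the even function that equals $1$ for $|f|\le\tau/2$, equals $0$ for $|f|\ge\tau$, and is linear in between. Write $a=g+r^0$, where $\hat g=\chi\hat a$ and $\hat r^0=(1-\chi)\hat a$. Both responses are Lipschitz, so $g,r^0\in\ell^1(\ZZ)$. We estimate the two parts, and then truncate $a$.

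\emph{Near the zero.} We have $\hat g(0)=0$, and $\hat g(f)=0$ for $|f|\ge\tau$. For $0<|f|<\tau$, \eqref{eq:near} and~\eqref{eq:modulus} give
\begin{equation}
|\hat g(f)|^2\le16e^2\,m^{-6}e^{\omega(|f|)} .
\label{eq:g}
\end{equation}

\emph{Away from the zero.} Let $|f|\ge\tau/2$ and $z=e^{-2\pi if}$. By the definition of $B$,
\[
z\Psi'(z)=2\int u(t)B\big(e^{2\pi i(t-f)}\big)\,dt .
\]
On the support of $u$ we have $|t-f|\ge|f|/2$, so~\eqref{eq:B} gives $|\Psi'(z)|\le2s/f^2$. Since $|1-z|\le2\pi|f|$, it follows that $|(1-z)^2\Psi'(z)|\le8\pi^2s$. Combining this with~\eqref{eq:far} and
\[
A'(z)=\left[(1-z)^2\Psi'(z)-2(1-z)\right]e^{\Psi(z)},
\]
we obtain
\[
|\hat a(f)|\lesssim f^2e^{-s},\qquad|\hat a'(f)|\lesssim(1+s)e^{-s}.
\]
Moreover, $|\chi'|\le2/\tau$ and $\chi'$ is supported on $|f|\le\tau$, so $|\chi'\hat a|\lesssim e^{-s}$. Hence, by~\eqref{eq:wiener},
\begin{equation}
\|r^0\|_1\lesssim(1+s)e^{-s}.
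\label{eq:r0}
\end{equation}

\emph{Truncation.} On the circle $|z|=e^{1/D}$ we have $|\Psi(z)|\le esD\le m^3/2$ by~\eqref{eq:s}, and $|1-z|^2\le14$. Cauchy's estimate gives $|a_k|\le14e^{m^3/2}e^{-k/D}$. Therefore
\begin{equation}
\sum_{k>m^5}|a_k|\le14m^2e^{-m^3/2}\le e^{-m}\le e^{-s}.
\label{eq:tail}
\end{equation}

Let $c$ be the restriction of $a$ to $\{0,\ldots,m^5\}$, and put $r=c-g$. Then $\|r\|_1\lesssim(1+s)e^{-s}\le2e^{-s/2}$ by~\eqref{eq:r0} and~\eqref{eq:tail}. In view of~\eqref{eq:s}, we have proved the following.

\begin{proposition}
\label{prop:filter}
Let $\omega$ be a depth, and let $m\ge8$ be an integer with $I(m)>4$. There is a monic filter $c$, supported on $\{0,\ldots,m^5\}$, and a decomposition $c=g+r$ in $\ell^1(\ZZ)$, such that $\hat g(0)=0$,
\[
|\hat g(f)|^2\lesssim m^{-6}e^{\omega(|f|)}\quad\text{for }f\ne0,
\]
and $\|r\|_1\lesssim e^{-I(m)/8}$.
\end{proposition}

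This leads to the periodicity theorem.

\begin{theorem}
\label{thm:periodic}
Let $\{x_n\}$ be a stationary process with values in $\cX$, whose spectral measure has a zero of depth $\omega$ at some frequency. The process is periodic in each of the following cases:
\begin{enumerate}
\item[(a)] $\cX$ is finite and $I(m)\to\infty$ as $m\to\infty$;
\item[(b)] $\EE|x_0|^p<\infty$ for some $p\ge2$, and
\[
\liminf_{m\to\infty}\frac{I(m)}{\log m}>\frac{40}{p}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f_0$ be the location of the zero, and let $J$ be the integral in~\eqref{eq:zero}. For large $m$, take the filters of Proposition~\ref{prop:filter} and multiply their $k$th taps by $e^{2\pi if_0k}$. This shifts their responses by $f_0$, keeps $c$ monic, and preserves $\|r\|_1$. We have
\[
p_m\le\Pr\left(|(g\star x)_0|\ge\tfrac\Delta4\right)+\Pr\left(|(r\star x)_0|\ge\tfrac\Delta4\right).
\]
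Since $\hat g(f_0)=0$,
\[
\EE|(g\star x)_0|^2=\int|\hat g|^2d\rho\lesssim Jm^{-6},
\]
so the first probability is $O(m^{-6})$ by Chebyshev's inequality.

In case (a), $|(r\star x)_0|\le\|r\|_1\max_{\xi\in\cX}|\xi|$, and the right-hand side tends to $0$. The second probability therefore vanishes for large $m$. In case (b), Minkowski's and Markov's inequalities bound it by
\[
\left(4\|r\|_1/\Delta\right)^p\,\EE|x_0|^p=O\big(e^{-pI(m)/8}\big)=O(m^{-5-\delta})
\]
for some $\delta>0$. In both cases~\eqref{eq:summable} holds, and Section~\ref{sec:recipe} applies.
\end{proof}

For $\omega(t)=\beta/t$, integrating over $\beta/m\le t\le\beta/(6\log m)$ gives $I(m)\ge(\beta-o(1))\log m$. Thus part (b) with $p=2$ has the same form as the deep-zero result of~\cite{bsw18}, and for a process with finite moments of all orders it allows every $\beta>0$. Part (a) reaches much shallower zeros.

\begin{corollary}
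\label{cor:bertrand}
Let $k\ge1$ and $\beta>0$. A finitely valued stationary process that satisfies
\[
\cN(t)\le\exp\left(-\frac{\beta}{t\,\ell_1(1/t)\cdots\ell_k(1/t)}\right)
\]
for all small $t$ is periodic.
\end{corollary}

\begin{proof}
Write the bound as $e^{-2\omega(t)}$. For large integers $j$, define $t_j$ by $\omega(t_j)=j$. The set $t_{j+1}<|f|\le t_j$ contributes at most $e^{j+1}e^{-2j}$ to $\int e^{\omega(|f|)}d\rho$, so $\rho$ has a zero of depth $\omega$ at the origin.

For large $m$ and $1/m\le t\le1/\log^2m$ we have $12\log m\le\omega(t)\le m$, and hence $\varphi_m(t)\ge\omega(t)/2$. Consequently
\[
I(m)\ge\frac\beta4\left(\ell_{k+1}(m)-\ell_{k+1}(\log^2m)\right)\to\infty ,
\]
and Theorem~\ref{thm:periodic}(a) applies.
\end{proof}

\section{The noise-shaping scheme}
\label{sec:converse}

We now fix a depth $\omega$ that satisfies~\eqref{eq:szego}, and construct a non-periodic binary process with such a zero.

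\subsection{Choosing the Feedback Filter}

A one-bit feedback quantizer is stable when its feedback taps have small enough $\ell^1$ norm. As in~\cite{gunturk03}, we obtain a multiple zero at low cost by placing the negative taps at long delays. Let
\[
Q(z)=1-\frac18\sum_{k=1}^{10}z^k+\frac1{40}\sum_{k=23}^{32}z^k=1-\sum_{k\ge1}h^0_kz^k .
\]
Then $Q(1)=Q'(1)=0$ and $\|h^0\|_1=\frac32$. Each residue class modulo $32$ contains at most one nonzero tap $h^0_k$, and that tap has magnitude at most $\frac18$.

Next we deepen the zero. For $j\ge1$, put
\[
\lambda_j=1-2^{-j},\qquad\sigma_j=2^{6-j}\left(\omega(2^{-j-1})+j\right).
\]
Since $\omega$ is monotone and integrable, $\sum_j\sigma_j<\infty$. Take $j_0$ so large that $\sigma=\sum_{j\ge j_0}\sigma_j\le1$, and define
\begin{align*}
\Phi(z)&=\sum_{j\ge j_0}\sigma_j\frac{2\lambda_jz}{1-\lambda_jz},\\
H(z)&=Q(z)e^{-\Phi(z)}=1-\sum_{k\ge1}h_kz^k .
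\end{align*}
The taps $h_k$ are real. For $|z|\le1$, $z\ne1$, we have
\begin{equation}
\mathrm{Re}\,\Phi(z)=-\sigma+\sum_{j\ge j_0}\sigma_j\frac{1-\lambda_j^2|z|^2}{|1-\lambda_jz|^2}\ge-1 .
\label{eq:rephi}
\end{equation}
Also $|1-\lambda_jz|\ge|1-z|/2$, which gives
\[
|e^{-\Phi(z)}-1|\le e|\Phi(z)|\le\frac{4e\sigma}{|1-z|},\qquad|\Phi'(z)|\le\frac{8\sigma}{|1-z|^2}.
\]
As $|Q(z)|\lesssim|1-z|^2$ and $|Q'(z)|\lesssim|1-z|$, it follows that
\[
|(H-Q)'|=\left|Q'(e^{-\Phi}-1)-Q\Phi'e^{-\Phi}\right|\lesssim\sigma
\]
in the open unit disc. By Parseval's identity and the Cauchy--Schwarz inequality, $\|h-h^0\|_1\lesssim\sigma$. We increase $j_0$ until $\|h-h^0\|_1\le\frac1{12}$. Then, for every $n$,
\begin{equation}
\|h\|_1\le\frac{19}{12},\qquad\sum_{k\equiv n\ (\mathrm{mod}\ 32)}|h_k|\le\frac5{24}.
\label{eq:taps}
\end{equation}

Let $d=(1,-h_1,-h_2,\ldots)$ be the monic filter with transfer function $H$. Since $|H|\le e|Q|$ in the disc, $\hat d(0)=0$. If $j\ge j_0$, $0<|f|\le2^{-j}$ and $z=e^{-2\pi if}$, then $|1-\lambda_jz|\le8\cdot2^{-j}$. The $j$th term of the sum in~\eqref{eq:rephi} is then at least $\sigma_j2^{j-6}$, and $|Q(z)|\le\frac52$. Hence
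\begin{equation}
|\hat d(f)|\le\frac{5e}2\,e^{-j}e^{-\omega(2^{-j-1})}\qquad\text{for }|f|\le2^{-j}.
\label{eq:deep}
\end{equation}

\subsection{The Quantizer}
\label{sec:quantizer}

Prescribe arbitrary signs $q_n\in\{\pm1\}$ at all times $n$ divisible by $32$. Starting at some finite time, with $v_n=0$ before it, compute
\begin{equation}
w_n=\sum_{k\ge1}h_kv_{n-k},\qquad v_n=q_n+w_n .
\label{eq:loop}
\end{equation}
At the times where $q_n$ is not prescribed, set $q_n=-1$ if $w_n\ge0$, and $q_n=1$ otherwise. From the starting time on, $q_n=(d\star v)_n$.

We claim that $|v_n|\le3$ at the prescribed times and $|v_n|\le1$ at all other times. If this holds before time $n$, then~\eqref{eq:taps} gives
\[
|w_n|\le\frac{19}{12}+2\cdot\frac5{24}=2 .
\]
So $|v_n|\le3$ for either sign of $q_n$, and $|v_n|\le1$ for the sign chosen by the rule. The claim follows by induction.

Consider the set
\[
\cY=\left\{(q,v)\in\{\pm1\}^\ZZ\times[-3,3]^\ZZ:\ q=d\star v\right\}.
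\]
It is shift invariant, and it is compact in the product topology because $d\in\ell^1$. Letting the starting time tend to $-\infty$ and passing to a limit point, we see that every assignment of signs on $32\ZZ$ extends to an element of $\cY$.

\begin{theorem}
\label{thm:converse}
Let $\omega$ be a depth with $\int_0^{1/2}\omega(t)\,dt<\infty$. There is an ergodic stationary process with values in $\{\pm1\}$, and with entropy rate at least $1/32$ bit, such that $\cN(t)\le e^{-\omega(t)}$ for all small $t$.
\end{theorem}

\begin{proof}
The projection of $\cY$ on its first coordinate is a closed shift-invariant subset of $\{\pm1\}^\ZZ$ with at least $2^n$ words of length $32n$. Every such set carries an ergodic invariant measure whose entropy equals its topological entropy~\cite[Ch.~8]{walters82}. Let $\{q_n\}$ have this law. Its entropy rate is at least $1/32$ bit.

Lift the law to any probability measure on $\cY$, and take a weak limit point of the averages of its shifts. This gives a stationary pair $(q,v)$ with the same law for $q$, and with $q=d\star v$. The spectral measure of $v$ has mass at most $9$. For $2^{-j-1}<t\le2^{-j}$ and $j\ge j_0$, \eqref{eq:deep} now yields
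\[
\cN(t)\le9\max_{|f|\le t}|\hat d(f)|^2\lesssim e^{-2j}e^{-2\omega(t)},
\]
which is at most $e^{-\omega(t)}$ once $j$ is large.
\end{proof}

Together, the two theorems answer the question of Section~\ref{sec:intro}.

\begin{theorem}
\label{thm:main}
Let $\omega$ be of the form~\eqref{eq:scale}. There is a finitely valued, non-periodic stationary process with $\cN(t)\le e^{-\omega(t)}$ for all small $t$ if and only if $\int_0\omega(t)\,dt<\infty$. In that case the process can be taken binary, ergodic and of positive entropy.
\end{theorem}

\begin{proof}
If the integral converges, apply Theorem~\ref{thm:converse}, noting that a periodic process has entropy zero. Suppose that it diverges. We may assume $k\ge1$, by appending an exponent $a_1=0$ if necessary. Then either $a_0>1$, or all the exponents equal $1$, or $a_0=1$ and the first exponent different from $1$ is smaller than $1$. In each case $\omega(t)\ge\beta/(t\,\ell_1(1/t)\cdots\ell_k(1/t))$ for small $t$, and Corollary~\ref{cor:bertrand} applies.
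\end{proof}

\subsection{Irregular Depths}

Divergence of the integral does not force periodicity for an arbitrary monotone $\omega$, so some regularity is needed in Theorem~\ref{thm:main}. To see this, suppose that
\begin{equation}
\liminf_{t\to0}\frac{\omega(t)}{\log(1/t)}=0 .
\label{eq:irregular}
\end{equation}
This is compatible with divergence. For example, take $t_1=\frac12$ and $t_{j+1}=e^{-j/t_j}$, and let $\omega=1/t_j$ on $(t_{j+1},t_j]$.

By~\eqref{eq:irregular} and monotonicity, there are powers of two $M_j\ge2$ with $M_{j+1}\ge M_j^2$ and $\omega(1/M_j)\le\frac12\log M_j$. Let $V$ be a uniformly distributed $2$-adic integer, and let $y^{(j)}_n$ be the indicator of the event $n+V\equiv M_j/2\pmod{M_j}$. These events are disjoint for different $j$, so $x=\sum_jy^{(j)}$ is an ergodic process with values in $\{0,1\}$. Its mean $\sum_j1/M_j$ is irrational, so it is not periodic.

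The spectral measure of $y^{(j)}$ has mass $1/M_j$ and is supported on the multiples of $1/M_j$. For every bounded weight $W\ge0$, the quantity $(\int W\,d\rho)^{1/2}$ is an $L^2$-continuous seminorm on jointly stationary processes. Applying the triangle inequality with truncations of $e^{\omega(|f|)}$, and then monotone convergence, we find that the spectral measure of $x$ satisfies
\[
\Big(\int_{f\ne0}e^{\omega(|f|)}d\rho\Big)^{1/2}\le\sum_jM_j^{-1/4}<\infty .
\]
Thus $x$ has a zero of depth $\omega$ at the origin.

\section{Discussion on One-Bit Quantization}

The one-bit quantizers of~\cite{gunturk03,dgk11} achieve an error that is exponentially small in the oversampling ratio, using a feedback filter tuned to that ratio. Our results show what is lost when one bit stream has to serve all decoder bandwidths.

Suppose that a stationary $\pm1$ stream represents an irrational constant $y$, in the sense that its time average equals $y$ almost surely. The mean square error of an ideal low-pass decoder with cutoff $t$ is then $\cN(t)$. The stream cannot be periodic. By Corollary~\ref{cor:bertrand}, no encoder achieves $\cN(t)\le e^{-\beta/(t\log(1/t))}$ for all small $t$, however small $\beta>0$ is.

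On the other hand, every depth that satisfies~\eqref{eq:szego} is achievable for $|y|\le\frac5{12}$. In~\eqref{eq:loop}, prescribe no signs, let $v_n=q_n-y+w_n$, and choose $q_n$ opposite in sign to $w_n-y$. Then~\eqref{eq:taps} gives $|v_n|\le1$, and $q-y=d\star v$. The compactness argument of Section~\ref{sec:quantizer} produces a stationary solution. Its time average is $y$ because $\hat d(0)=0$, and~\eqref{eq:deep} bounds its error as before.

Two cases are not decided here. The first concerns depths outside the scale~\eqref{eq:scale} for which the integral diverges, $I(m)$ does not tend to infinity, and~\eqref{eq:irregular} fails. The second concerns unbounded integer-valued processes with only two moments, for which we do not know whether the restriction to large $\beta$ can be removed.

\end{document}
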